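\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ip}[2]{\Big\langle #1,\ #2\Big\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\argmax}{argmax}
\DeclareMathOperator{\Hess}{Hess}

\title{A Roberts Theorem for Randomized Mechanisms\\ and the Truthful Aggregation of Large Language Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which ways of aggregating large language models (LLMs) can be made truthful when agents may misreport their models? This is the randomized version of the problem that Roberts solved for deterministic mechanisms in 1979. We prove that, with more outcomes than agents, every unanimous truthful-in-expectation mechanism is a fixed lottery over weighted VCG mechanisms. The bound on the number of outcomes is sharp. Without unanimity, every truthful mechanism that can reach each outcome converges to such a lottery as the stakes grow, although it need not be a lottery over affine maximizers. For LLMs, the truthful rules that respect agreement on odds are exactly the mixtures of log-linear rules, and only weighted log-linear rules remain when bids are private too. Finally, a token-by-token rule that can reach every text and is truthful for whole texts must be a random dictatorship.
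\end{abstract}

\section{Introduction}

An auction for generated content has to turn the language models of several advertisers into one distribution over text. D\"utting, Mirrokni, Paes Leme, Xu and Zuo \cite{DMPXZ} introduced the \emph{token auction} for this purpose. Agent $i$ has a next-token distribution $p_i$ and submits a scalar bid $b_i$. With $w_i=b_i/\sum_j b_j$, their two aggregation functions are the linear rule $\sum_i w_ip_i$ and the log-linear rule, which is proportional to $\prod_i p_i^{w_i}$. Their incentive analysis treats the models as known and looks at one token at a time.

An advertiser who supplies the model can, however, supply a different one. Suppose that an airline and a resort place equal bids under the log-linear rule.
\begin{itemize}
\item If the airline submits its true model $p_1$, the output is the compromise proportional to $\sqrt{p_1p_2}$.
\item If it submits the model proportional to $p_1^2/p_2$, the output is exactly $p_1$.
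\end{itemize}
Payments can deter such exaggeration, and later work constructs particular mechanisms that do so \cite{SCS,Sun}. We ask for the whole design space: \emph{which aggregation functions can be made truthful by payments?}

An agent's vector of log-probabilities plays the role of an arbitrary valuation, and the output is a lottery. The question is therefore a basic one in mechanism design. Roberts \cite{Roberts} proved that a deterministic truthful mechanism on the unrestricted domain, onto at least three outcomes, maximizes a fixed weighted sum of values plus outcome-dependent constants. We know of no counterpart for mechanisms that are truthful in expectation. This paper proves one and applies it to LLMs.

\subsection{Challenges}

\begin{itemize}
\item \textbf{Lotteries as Outcomes.} Roberts' theorem cannot be applied with lotteries as the outcomes, because valuations over lotteries are linear and hence far from unrestricted.
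\item \textbf{Hidden Weights.} Mixtures of truthful rules are truthful. A characterization must recover a distribution over weight vectors from averages, without knowing that the rule is a mixture of anything.
\item \textbf{Failure of the Natural Conjecture.} One might expect every truthful rule to be a lottery over affine maximizers, each optimizing over a set of lotteries. We show that this is false.
\end{itemize}

\subsection{Our Contributions}

There are $n\ge2$ agents and $m$ outcomes. We assume no continuity, neutrality or scale invariance.

\paragraph{A Roberts Theorem for Randomized Mechanisms.} A rule is \emph{unanimous} if it selects an outcome whenever that outcome is everybody's favorite. For $m>n$, we show that every unanimous truthful rule draws weights $w$ from a distribution that does not depend on the reports, and then maximizes $\sum_i w_iv_i$ (Theorem~\ref{thm:main}). Up to ties, truthfulness in expectation thus allows nothing beyond universal truthfulness. The conclusion fails for every $2\le m\le n$ (Proposition~\ref{prop:sharp}).

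\paragraph{Rules without Unanimity.} Suppose only that each outcome can be obtained with probability arbitrarily close to one. For $m\ge3$, every such truthful rule is a superposition, in a generalized sense, of functions of nonnegatively weighted welfare (Theorem~\ref{thm:structure}). For $m>n$, it converges to a unique lottery over weighted VCG rules when valuations are scaled up (Theorem~\ref{thm:stakes}). At finite stakes an exact description as a lottery over affine maximizers is impossible (Proposition~\ref{prop:nolottery}).

\paragraph{Truthful Aggregation Functions.} For LLMs, the natural form of unanimity asks that odds on which all models agree be preserved. For $m>n$, the truthful rules with this property are exactly the mixtures of log-linear rules (Theorem~\ref{thm:main}). With public bids this family contains both rules of \cite{DMPXZ}. If bids are private too, and agents have the RL-inspired loss of \cite{DMPXZ}, the log-linear rule is the only symmetric one left (Theorem~\ref{thm:bids}). This is the rule that fails their monotonicity condition.

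\paragraph{Token-by-Token Generation.} Suppose that agents care about the complete text. A truthful rule that can reach every text and does not look ahead must draw one agent, independently of the reported models, and ignore all the others (Theorem~\ref{thm:token}). Such a rule cannot blend two models in one creative.

\subsection{Additional Related Work}

\paragraph{Connections in Mechanism Design.} Other proofs and extensions of Roberts' theorem appear in \cite{LMN,DN,MS,CMT}, all for deterministic rules. Dobzinski and Dughmi \cite{DD} define distributional affine maximizers and show that, under computational constraints, truthfulness in expectation can be more powerful than universal truthfulness. Without money, Gibbard \cite{Gibbard} and Hylland \cite{Hylland} extended the dictatorship theorem to lotteries and obtained random dictatorships. Our main theorem is the analogue of theirs with money.

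\paragraph{Related LLM Research.} Soumalias, Curry and Seuken \cite{SCS} select truthfully among sampled replies. Sun et al.\ \cite{Sun} give VCG-type payments for regularized welfare maximization and study their uniqueness. The truthfulness of log-linear rules is of this known kind, and our contribution is the converse. Liu et al.\ \cite{Liu} give a truthful token-level auction in which only one winner derives value from the text. In our setting every agent cares about the text.

\paragraph{Sources of the Techniques.} The integrability conditions for different agents combine into the ultrahyperbolic equations of John \cite{John}. We also use the classical fact that a simplex has only homothetic Minkowski summands \cite{Shephard}. Lahr and Niemeyer \cite{LN} use this kind of indecomposability for single-agent screening. Linear and logarithmic opinion pools have axiomatizations that do not involve incentives, surveyed in \cite{GZ}.

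\section{Preliminaries}

\subsection{Randomized Mechanisms}

Let $\Delta_k$ be the probability simplex in $\R^k$. Adding a constant to a valuation changes no preference, so valuations lie in $V=\{y\in\R^m:\sum_a y_a=0\}$. A \emph{rule} is a map $q:V^n\to\Delta_m$.

\begin{definition}[Truthfulness]
A rule $q$ is \emph{truthful} (in expectation) if there are payments $z_i:V^n\to\R$ such that, for all $i$, $v$ and $v_i'$,
\[
\ip{v_i}{q(v)}-z_i(v)\ \ge\ \ip{v_i}{q(v_i',v_{-i})}-z_i(v_i',v_{-i}).
\]
\end{definition}

By Rochet's theorem \cite{Rochet}, $q$ is truthful if and only if each map $q(\cdot,v_{-i})$ is cyclically monotone. Equivalently, it selects subgradients of a convex function on $V$. Hence truthfulness is preserved by mixtures, pointwise limits, and translations and positive rescalings of the profile. It implies \emph{weak monotonicity}: $\ip{q(v_i',v_{-i})-q(v)}{v_i'-v_i}\ge0$.

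\paragraph{Notation.} For $w\in\R^n$, $v\in V^n$ and $y\in V$, write $w\cdot v=\sum_iw_iv_i$ and $w\otimes y=(w_1y,\dots,w_ny)$. Let $\one\in\R^n$ be the all-ones vector and $A=\{w\in\R^n:\sum_iw_i=1\}$. Unit vectors are $e_i\in\R^n$ and $e_a\in\R^m$. Let $u$ be the uniform lottery and $\bar e_a=e_a-u\in V$. The open cone $C_a\subset V$ consists of the vectors whose unique largest coordinate is $a$, and $\osc(y)=\max_ay_a-\min_ay_a$.

The derivative in direction $\eta\in V$ is $\partial_\eta$, or $\partial_{i,\eta}$ if it is taken with respect to $v_i$. For $\eta=\bar e_a$ we write $\partial_a$ and $\partial_{i,a}$. To avoid confusion with probability distributions, we call Schwartz distributions \emph{generalized functions}. We use only their standard theory \cite{Hormander}.

\paragraph{Lotteries over Weights.} Let $M_0(y)=\max_ay_a$ and $M_1(y)=\ln\sum_ae^{y_a}$. Let $\sigma_0(y)$ be uniform on $\argmax y$, and let $\sigma_1(y)_a=e^{y_a}/\sum_ce^{y_c}$. Then $\nabla M_\tau=\sigma_\tau-u$ almost everywhere (a.e.). For a measure $\mu$ on $\Delta_n$ and $\tau\in\{0,1\}$, put
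\[
q^\mu_\tau(v)=\int\sigma_\tau(w\cdot v)\dd\mu(w).
\]
If $\mu$ is a probability measure, this rule is truthful. After $w$ is drawn, an agent with $w_i=0$ has no influence, and any other agent pays the weighted VCG price
\[
\ip{v_i}{\sigma_\tau(w\cdot v)}-\big(M_\tau(w\cdot v)-M_\tau(w\cdot v-w_iv_i)\big)/w_i.
\]

\subsection{LLM Agents}\label{sec:llm}

The outcomes may be tokens or complete texts. Agent $i$ has a private model $p_i\in\Delta_m$ of full support, which we write as $p_i=\sigma_1(v_i)$ with logits $v_i\in V$. Following the RL-inspired loss of \cite{DMPXZ}, her value for an output distribution $x$ is
\begin{equation}\label{eq:kl}
-b_iD_{\mathsf{KL}}(x\|p_i)=b_i\ip{v_i}{x}+b_iH(x)-b_iM_1(v_i),
\end{equation}
where $H$ is entropy and $b_i>0$. The last term does not depend on $x$. If $b_i$ is public, the entropy term can be absorbed into the payment. An aggregation function can then be made truthful exactly when it is a truthful rule in the logits.

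The same holds if the agent maximizes an expected reward $r_i$ and her model is the RLHF optimum $p_i\propto p_{\mathrm{ref}}e^{r_i/\beta}$ \cite{DPO}. In that case $v_i$ is a known translate of a positive multiple of $r_i$. In terms of models, $\sigma_1(w\cdot v)$ is the log-linear rule with weights $w$.

\section{Incentives in Randomized Mechanisms}\label{sec:incentives}

\subsection{Desirable Properties}

\begin{definition}[Non-Imposition]
A rule is \emph{non-imposing} if $\sup_vq_a(v)=1$ for every outcome $a$.
\end{definition}

\begin{definition}[Unanimity]
A rule is \emph{unanimous} if $q(v)=e_a$ whenever $v_i\in C_a$ for all $i$. It is \emph{odds-unanimous} if $q_a(v)=e^rq_c(v)$ whenever $v_{i,a}-v_{i,c}=r$ for all $i$.
\end{definition}

For deterministic rules, non-imposition is Roberts' assumption that the rule is onto. Odds unanimity says that if every model finds $a$ twice as likely as $c$, say, then so does the output. Either form of unanimity implies non-imposition.

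\subsection{The Characterization}

\begin{theorem}[Random Weights]\label{thm:main}
Let $m>n\ge2$, and let $q$ be truthful.
\begin{enumerate}
\item The rule $q$ is unanimous if and only if there is a probability measure $\mu$ on $\Delta_n$ such that, at every profile, $q(v)$ results from drawing $w\sim\mu$ and selecting an outcome in $\argmax(w\cdot v)$, with some tie-breaking. In particular, $q=q_0^\mu$ a.e.
\item The rule $q$ is odds-unanimous if and only if $q=q_1^\mu$ for a probability measure $\mu$ on $\Delta_n$.
\end{enumerate}
In both cases $\mu$ is unique.
\end{theorem}

The proof rests on three results that hold for every $m\ge3$. We prove them in Appendix~\ref{app:structure}. The first says that an agent's total influence along a line of profiles does not depend on where the line lies.

\begin{lemma}[Constant Influence]\label{lem:influence}
Let $m\ge3$, and let $q$ be truthful and non-imposing. Let $g=q*\rho$, where $\rho$ is a smooth compactly supported probability density on $V^n$, and let $J_i$ be the Jacobian of $g$ in $v_i$. For each $t\in\R^n_{>0}$ there are numbers $\lambda_i(t)\ge0$ with $\sum_it_i\lambda_i(t)=1$ such that, for almost every $v$ and all $\eta\in V$,
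\[
\int_\R\ip{J_i(v+r\,t\otimes\eta)\,\eta}{\eta}\dd r=\lambda_i(t)\osc(\eta).
\]
\end{lemma}

This constrains the Fourier transform of $q$. For an integrable function $\phi$ on $V$, define
\[
Q_\phi(v)=\int_Vq(v+\one\otimes y)\phi(y)\dd y,\qquad
\tilde\phi(\xi)=\int_V\phi(y)e^{\ii\ip{\xi}{y}}\dd y.
\]
By Lemma~\ref{lem:reg}, $Q_\phi$ is well defined and continuous. Let $\mathcal S_0$ be the set of Schwartz functions $\phi$ for which $\tilde\phi$ has compact support in $V\setminus\{0\}$.

\begin{theorem}[Nonnegative Weights]\label{thm:structure}
Let $m\ge3$, and let $q$ be truthful and non-imposing. There is a generalized function $S(w,\xi)$ on $A\times(V\setminus\{0\})$, supported where $w\in\Delta_n$, such that
\begin{equation}\label{eq:S}
Q_\phi(v)=\Ip{S}{\ii\xi\,\tilde\phi(\xi)\,e^{\ii\ip{\xi}{w\cdot v}}}\qquad\text{for all }v\in V^n,\ \phi\in\mathcal S_0.
\end{equation}
\end{theorem}

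Informally, $q(v)=u+\int_{\Delta_n}\nabla F_w(w\cdot v)\dd w$, where $F_w$ has Fourier transform $S(w,\cdot)$. Unanimity forces every $F_w$ to be a multiple of one function.

\begin{lemma}[Signed Lotteries]\label{lem:signed}
Let $m\ge3$, and let $q$ be truthful and either unanimous ($\tau=0$) or odds-unanimous ($\tau=1$). There is a generalized function $\mu$ on $A$, supported in $\Delta_n$ and with $\ip{\mu}{1}=1$, such that
\begin{equation}\label{eq:mu}
Q_\phi(v)=\Ip{\mu}{\int_V\sigma_\tau(w\cdot v+y)\phi(y)\dd y}\qquad\text{for all }v\in V^n,\ \phi\in C_c^\infty(V).
\end{equation}
\end{lemma}

It remains to show that $\mu$ is nonnegative. This is where $m>n$ enters: the set of weights under which a given outcome wins can then be made arbitrarily small.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' directions are immediate, and uniqueness is Lemma~\ref{lem:unique}. For the other directions, take $\mu$ from Lemma~\ref{lem:signed}. For every $\phi\ge0$ in $C_c^\infty(V)$,
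\begin{equation}\label{eq:pos}
\Ip{\mu}{\int\sigma_0(w\cdot v+y)_m\,\phi(y)\dd y}\ge0.
\end{equation}
For $\tau=0$ this follows from \eqref{eq:mu} and $q_m\ge0$. For $\tau=1$, apply \eqref{eq:mu} to $Rv$ and $R^{1-m}\phi(\cdot/R)$, and let $R\to\infty$. The test functions converge in $C^\infty(A)$, because derivatives in $w$ can be moved onto $\phi$.

Take $v_i=-\bar e_i$, so that agent $i$ dislikes outcome $i$, and use the coordinates $z_a=y_a-y_m$ for $a<m$. Outcome $m$ uniquely maximizes $w\cdot v+y$ exactly when $w_a>z_a$ for $a\le n$ and $z_a<0$ for $n<a<m$. Write $(z_1,\dots,z_n)=x-\epsilon\one$ with $x\in A$ and $\epsilon\in\R$, and choose
\[
\phi=\phi_1(x)\,\phi_2(\epsilon)\,\phi_3(z_{n+1},\dots,z_{m-1}).
\]
Here $\phi_1\ge0$ is any test function on $A$, and $\phi_2$ is a smooth density supported in $(0,\delta)$. The factor $\phi_3$ is a smooth density compactly supported in the open negative orthant, and is omitted if $m=n+1$.

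The test function in \eqref{eq:pos} is now a positive multiple of $\phi_1*K_\delta$, where $K_\delta$ is a probability density supported in the simplex $\{x:\sum_ix_i=0,\ x_i\ge-\delta\ \forall i\}$. As $\delta\to0$, we have $\phi_1*K_\delta\to\phi_1$ in $C^\infty$. Hence $\ip{\mu}{\phi_1}\ge0$, and $\mu$ is a probability measure. By \eqref{eq:mu}, $q=q^\mu_\tau$ a.e.

Finally, apply Lemma~\ref{lem:reg}(d) to the constant sequence $q$. For $\tau=1$ it gives equality everywhere. For $\tau=0$ it gives, for all $v$ and $\eta$,
\[
\ip{q(v)}{\eta}\le\int\max\{\eta_a:a\in\argmax(w\cdot v)\}\dd\mu(w).
\]
The right side is the support function of the compact convex set of lotteries obtainable by breaking ties. So $q(v)$ lies in that set.
\end{proof}

\subsection{High Stakes}

The additive constants in Roberts' theorem become negligible when valuations are large. Whatever additional freedom a randomized rule has becomes negligible in the same way (proof in Appendix~\ref{app:structure}).

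\begin{theorem}[High Stakes]\label{thm:stakes}
Let $m>n\ge2$, and let $q$ be truthful and non-imposing. There is a unique probability measure $\mu$ on $\Delta_n$ such that
\[
\lim_{R\to\infty}q(Rv)=q_0^\mu(v)
\]
whenever $w\cdot v$ has a unique maximizer for $\mu$-almost every $w$. This includes almost every $v$.
\end{theorem}

\section{Design of Truthful Aggregation Functions}\label{sec:design}

With public bids, part 2 of Theorem~\ref{thm:main} describes all truthful odds-unanimous aggregation functions. The linear rule is the case where $\mu$ sits on the vertices of $\Delta_n$, and the log-linear rule is the case of a point mass. We now add two requirements in turn. The proofs are in Appendix~\ref{app:design}.

\subsection{Private Bids and Private Models}

Let agent $i$ have the value \eqref{eq:kl}, and let her report both $b_i>0$ and $p_i$.

\begin{theorem}\label{thm:bids}
Let $m>n\ge2$, and let $q(b,p)$ be odds-unanimous for every $b$. There are payments that make reporting $(b_i,p_i)$ truthfully a dominant strategy if and only if, for some fixed $\kappa\in\Delta_n$,
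\[
q_a(b,p)\ \propto\ \prod_ip_i(a)^{\kappa_ib_i/\sum_j\kappa_jb_j}.
\]
In particular, the only such function that is symmetric in the agents is the log-linear rule of \cite{DMPXZ}.
\end{theorem}

\subsection{Token-by-Token Generation}

Now fix the bids, and let the outcomes be the texts in $T^L$, where $T$ is the token set and $|T|,L\ge2$.

\begin{definition}[Token-by-Token Rule]
A rule is \emph{token-by-token} if its next-token distribution after each prefix $s$ depends only on the agents' next-token distributions at $s$ and at prefixes of $s$.
\end{definition}

Every token auction is of this kind, and so are versions that keep a state.

\begin{theorem}\label{thm:token}
Let $q$ be a truthful, non-imposing, token-by-token rule for any number of agents. There are $\lambda\in\Delta_n$ and maps $q^i:V\to\Delta_m$ such that $q(v)=\sum_i\lambda_iq^i(v_i)$ for almost every $v$.
\end{theorem}

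The linear and log-linear token auctions are non-imposing, and they do not have this form once two bids are positive. So no payments make them truthful for whole texts.

\section{Counterexamples}

We show that neither the bound $m>n$ nor unanimity can be removed from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:sharp}
Let $2\le m\le n$. There is a truthful unanimous rule that is not a.e.\ equal to $q_0^\mu$ for any probability measure $\mu$. The same holds for odds unanimity and $q_1^\mu$.
\end{proposition}

\begin{proof}
For $m=2$, give outcome $1$ probability $\min_i\sigma_\tau(v_i)_1$. This rule is monotone in one-dimensional types, hence truthful, and it has the required unanimity property. On an open set it violates the identity $q(v)+q(-v)=(1,1)$, which every $q_\tau^\mu$ satisfies.

Let $m\ge3$. Take concentric balls $B'\subset B\subset\Delta_n$ in $A$, of radii $\epsilon$ and $5\epsilon$, such that each $w_i$ varies by at most a factor of $2$ on $B$. Let $\mu$ be the \emph{signed} measure of total mass one whose density is proportional to $+1$ on $B\setminus B'$ and $-1$ on $B'$. With $p=\sigma_1(w\cdot v)$, the Jacobian of $q_1^\mu$ in $v_i$ is
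\[
\sum_{a<c}\Big(\int w_ip_ap_c\dd\mu\Big)(e_a-e_c)(e_a-e_c)^{\top}.
\]
Fix $v,a,c$ and a third outcome $d$. Since $m-2<n-1$, there is a unit vector $x$ with $\sum_jx_j=0$ such that all coordinates of $x\cdot v$ other than $d$ are equal. Choose its sign so that coordinate $d$ is no larger than the rest. Then $p_a$ and $p_c$ are nondecreasing as $w$ moves in direction $x$.

The balls $B'+2\epsilon x$ and $B'+4\epsilon x$ have disjoint interiors inside $B\setminus B'$. The Lebesgue integral of $w_ip_ap_c$ over each is at least half its integral over $B'$. So the Jacobian is symmetric and positive semidefinite. The same comparison gives $\int p_a\dd\mu\ge0$.

Thus $q_1^\mu$ is a truthful odds-unanimous rule, and $q_0^\mu=\lim_{R\to\infty}q_1^\mu(R\,\cdot)$ is a truthful unanimous rule. By Lemma~\ref{lem:unique}, no probability measure represents either one.
\end{proof}

A \emph{distributional affine maximizer} \cite{DD} fixes $w\in\Delta_n$, a set of lotteries and a function $\gamma$, and selects a lottery $x$ from the set to maximize $\ip{w\cdot v}{x}+\gamma(x)$. It therefore outputs a subgradient, at $w\cdot v$, of a convex $1$-Lipschitz function $G$.

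\begin{proposition}\label{prop:nolottery}
Let $n\ge2$ and $m\ge3$. There is a truthful rule that selects each outcome with probability one at some profile, and that is not a lottery over distributional affine maximizers.
\end{proposition}

\begin{proof}
Let $G_0$ be the convolution of $M_0$ with a smooth compactly supported density that is positive on the ball of radius $3$. Then $\Hess G_0\succeq\alpha I$ on the ball of radius $2$, for some $\alpha>0$. Let $h_0$ be smooth and supported in the unit ball, with $\Hess h_0(0)=-2\Hess G_0(0)$. For $\delta\le1/8$, put $h=\delta^2h_0(\cdot/\delta)$ and $I_\delta=[\frac12-\delta,\frac12+\delta]$. With $x_s=sv_1+(1-s)v_2$, define
\[
q(v)=u+\int_0^1\nabla G_0(x_s)\dd s+\int_{I_\delta}\nabla h(x_s)\dd s.
\]

Let $\ell=\min\{1,1/|v_1-v_2|\}$. The set of $s\in I_\delta$ with $|x_s|\le\delta$ has length at most $2\delta\ell$. So the last term contributes $O(\delta\ell)$ to the Jacobian in $v_1$ or $v_2$, and nothing if the set is empty. If the set is nonempty, every $s$ within $\ell/8$ of it satisfies $s\in[\frac14,\frac34]$ and $|x_s|\le2$. The middle term then contributes at least $(\alpha\ell/32)I$. For small $\delta$, all Jacobians are therefore symmetric and positive semidefinite.

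Moreover, $q_a(v+r\one\otimes\bar e_a)$ is nondecreasing in $r$, equals $0$ for very negative $r$, and equals $1$ for large $r$. Hence $q$ is a truthful rule that reaches every outcome.

Suppose that $q$ is a lottery over pairs $(w,G)$, normalized so that $G(0)=0$. For a polynomial $\pi(w)$, put $\pi_s=\pi(s,1-s,0,\dots,0)$ and
\[
G^\pi=\E[\pi(w)G],\qquad F^\pi=\Big(\int_0^1\pi_s\dd s\Big)G_0+\Big(\int_{I_\delta}\pi_s\dd s\Big)h.
\]
Let $\pi=w_{i_1}\cdots w_{i_k}$ with $k\ge1$. Computing $\partial_{i_1,\eta}\cdots\partial_{i_k,\eta}Q_\phi(0)$ from both descriptions of $q$ gives $\partial_\eta^k\nabla(G^\pi-F^\pi)=0$ for all $\eta$. So $G^\pi-F^\pi$ is a Lipschitz polynomial, hence affine. These monomials span all polynomials on $A$, so $F^\pi$ is convex whenever $\pi\ge0$ on $\Delta_n$. But for $\pi=(w_1(1-w_1))^k$ with $k$ large, most of the mass of $\pi_s$ lies in $I_\delta$, and $\Hess F^\pi(0)$ is negative definite.
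\end{proof}

\section{Conclusion}

With more outcomes than agents, a unanimous truthful mechanism can use randomness only to draw weights and break ties. The same proof identifies the truthful odds-unanimous ways to aggregate language models. Without unanimity we obtain a generalized representation and the high-stakes limit, but no explicit list of rules. Like Roberts' theorem, our results use the full domain of valuations. It remains open which further rules become truthful when logits are bounded or models come from a restricted family.

\appendix

\section{Technical Lemmas}

\begin{lemma}\label{lem:reg}
Let $q$ be truthful.
\begin{enumerate}
\item[(a)] For every $v$, the rule $q$ is continuous at $v+\one\otimes y$ for almost every $y$. Hence $q$ is continuous a.e., and $Q_\phi$ is continuous.
\item[(b)] As a generalized function, the Jacobian of $q$ in $v_i$ is symmetric and positive semidefinite. Hence $\partial_{i,a}\partial_{j,c}q_d$ is symmetric in $a,c,d$.
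\item[(c)] If $q$ is non-imposing, $t\in\R^n_{>0}$ and $y\in C_a$, then $q(v+Rt\otimes y)\to e_a$ as $R\to\infty$, locally uniformly in $v$.
\item[(d)] Let truthful rules $q^k$ converge to a map $f:V^n\to\Delta_m$ on a dense set, and let $v^k\to v$. Then
\[
\limsup_k\ip{q^k(v^k)}{\eta}\le\limsup_{v'\to v}\ip{f(v')}{\eta}\qquad\text{for all }\eta\in V.
\]
In particular, $q^k(v^k)\to f(v)$ if $f$ is continuous at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move from $v$ to $v'$ one agent at a time. Each step changes $q$ by a vector of norm at most $2$. Weak monotonicity gives, for all $\eta\in V$ and $r_1,\dots,r_n>0$,
\begin{equation}\label{eq:mono}
\ip{q(v')-q(v)}{\eta}\ge-2\sum_i\big|(v_i'-v_i)/r_i-\eta\big|.
\end{equation}

(a) Let $f^-\le f^+$ be the lower and upper semicontinuous envelopes of $\ip{q}{\eta}$. By \eqref{eq:mono}, $f^-(v+r\one\otimes\eta)\ge f^+(v)$ for $r>0$. So the open intervals $(f^-,f^+)$ at different points of a line in direction $\one\otimes\eta$ are disjoint. The Borel set $\{f^-<f^+\}$ therefore meets each such line in countably many points. Apply Fubini's theorem, with $\eta$ ranging over a basis of $V$. Continuity of $Q_\phi$ follows by dominated convergence.

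(b) For fixed $v_{-i}$, the map $q-u$ is a.e.\ the gradient of a convex function. Since $q$ is measurable by (a), we may integrate over $v_{-i}$. Symmetry for agent $i$ exchanges $a$ and $d$, and symmetry for agent $j$ exchanges $c$ and $d$.

(c) For any fixed $v^0$, inequality \eqref{eq:mono} with $r_i=Rt_i$ gives $\ip{q(v+Rt\otimes y)}{y}\ge\ip{q(v^0)}{y}-O(1/R)$. Choose $v^0$ with $q_a(v^0)$ close to one.

(d) Choose $v'$ in the dense set with $|v_i'-v_i-\delta\eta|<\delta^2$ for all $i$. By \eqref{eq:mono}, $\ip{q^k(v^k)}{\eta}\le\ip{q^k(v')}{\eta}+2n\delta$ for large $k$. Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:fan}
A continuous function on $V$ that is affine on each $C_a$ equals $\lambda M_0$ plus an affine function, for some constant $\lambda$.
\end{lemma}

\begin{proof}
Let $\gamma_a$ be its gradient on $C_a$. Continuity across the common facet of $C_a$ and $C_c$ gives $\gamma_a-\gamma_c=\lambda_{ac}(e_a-e_c)$. Summing around a triple gives $\lambda_{ac}=\lambda_{cd}=\lambda_{da}$, so all these numbers agree.
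\end{proof}

\begin{lemma}\label{lem:unique}
Let $m\ge2$, and let $\mu$ be a finite signed measure on $\Delta_n$. If $q_\tau^\mu=0$ a.e., then $\mu=0$.
\end{lemma}

\begin{proof}
Since $q_1^\mu$ is continuous and $q_1^\mu(Rv)\to q_0^\mu(v)$, it suffices to treat $\tau=0$. For every test function $\phi$, the map $v\mapsto\int q_0^\mu(v+\one\otimes y)\phi(y)\dd y$ is continuous, so it vanishes everywhere. At $v=s\otimes\bar e_1$ this gives $\mu\{w:\ip{w}{s}>r\}=0$ for almost every $r$. Thus all one-dimensional projections of $\mu$ vanish, and so does its Fourier transform.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:incentives}}\label{app:structure}

\subsection*{Proof of Lemma~\ref{lem:influence}}

\begin{proof}
Fix $t$. By Lemma~\ref{lem:reg}(b), the matrix field $y\mapsto J_i(v+t\otimes y)$ is symmetric and positive semidefinite, and its derivative is a fully symmetric tensor. By the Poincar\'e lemma, applied twice, it is the Hessian of a convex function $\Phi_i(v,\cdot)$. Normalize this function and its gradient to vanish at $y=0$. Then $\Phi_i$ is nonnegative and smooth in $(v,y)$, and
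\[
\sum_it_i\nabla_y\Phi_i(v,y)=g(v+t\otimes y)-g(v).
\]
Hence $0\le t_i\Phi_i(v,y)\le2|y|$, and the limit $h_i(v,y)=\lim_{R\to\infty}\Phi_i(v,Ry)/R$ exists and is finite and convex in $y$. By Lemma~\ref{lem:reg}(c),
\[
\sum_it_ih_i(v,y)=M_0(y)-\ip{g(v)}{y}.
\]
On each $C_a$ this sum of convex functions is affine, so every summand is affine there. By Lemma~\ref{lem:fan}, $h_i(v,\cdot)$ equals $\lambda_i(v)M_0$ plus an affine function, where $\lambda_i(v)\ge0$ is measurable and $\sum_it_i\lambda_i(v)=1$. The integrand in the lemma is the second derivative of $r\mapsto\Phi_i(v,r\eta)$. Its integral is $h_i(v,\eta)+h_i(v,-\eta)=\lambda_i(v)\osc(\eta)$.

It remains to show that $\lambda_i$ is a.e.\ constant. Let $a,c,d$ be distinct outcomes, and let $\partial_a,\partial_c,\partial_d$ act on $y$. The expression
\[
\partial_{j,a}\partial_c\partial_d\big[\Phi_i(v,Ry)/R\big]=R\,(\partial_{j,a}\partial_{i,c}g_d)(v+Rt\otimes y)
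\]
is symmetric in $a$ and $c$. The bracket converges to $h_i$ in $L^1_{\mathrm{loc}}(V^n\times V)$, so as generalized functions
\[
(\partial_{j,a}\lambda_i)(v)\,(\partial_c\partial_dM_0)(y)=(\partial_{j,c}\lambda_i)(v)\,(\partial_a\partial_dM_0)(y).
\]
Now $\partial_c\partial_dM_0$ is a nonzero multiple of surface measure on the common facet of $C_c$ and $C_d$. Similarly, $\partial_a\partial_dM_0$ lives on the common facet of $C_a$ and $C_d$. These two measures are linearly independent, so $\partial_{j,a}\lambda_i=0$ for all $j$ and $a$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:structure}}

We normalize Fourier transforms so that $f(v)=\int\hat f(\Xi)e^{\ii\ip{\Xi}{v}}\dd\Xi$, with $\Xi=(\Xi_1,\dots,\Xi_n)\in V^n$, and likewise on $V$.

\begin{proof}
\emph{Step 1: frequencies have rank one.} Lemma~\ref{lem:reg}(b) gives
\begin{equation}\label{eq:minors}
\Xi_{i,a}\hat q_c=\Xi_{i,c}\hat q_a,\qquad(\Xi_{i,a}\Xi_{j,c}-\Xi_{i,c}\Xi_{j,a})\,\hat q=0.
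\end{equation}
So every point in the support of $\hat q$ has the form $w\otimes\eta$.

\emph{Step 2: weights have one sign.} Suppose that $\eta\ne0$ and that $w$ has entries of both signs. We show that $\hat q$ vanishes near $w\otimes\eta$.

Choose $i$ with $w_i>0$, and $t^0\in\R^n_{>0}$ with $\ip{w}{t^0}=0$. Put $t(s)=t^0+se_i$ and $\delta=t_i^0/4$. Let $U$ be a neighborhood of $w\otimes\eta$ on which $\ip{\Xi_i}{\eta}$ is bounded below by a positive constant and
\begin{equation}\label{eq:U}
|\ip{\Xi}{t^0\otimes\eta}|<\tfrac\delta2\ip{\Xi_i}{\eta}.
\end{equation}
Take $g$ and $J_i$ as in Lemma~\ref{lem:influence}, and set $G=\ip{J_i\eta}{\eta}\ge0$. For $\psi\in C_c^\infty(U)$, let $G_\psi$ have Fourier transform $\psi\hat G$. Since $0\notin U$, the function $G_\psi$ is the convolution of $G$ with a Schwartz function of integral zero. By Lemma~\ref{lem:influence} and Fubini's theorem,
\[
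\int_\R G_\psi(r\,t(s)\otimes\eta)\dd r=0\qquad(|s|\le2\delta),
\]
and the corresponding integrals of $|G_\psi|$ are bounded uniformly in $s$.

Let $\chi$ be smooth, supported in $[-2\delta,2\delta]$, and equal to one on $[-\delta,\delta]$. Let $k$ be a smooth probability density supported in $[-1,1]$, and let $\omega(r)=\int k(x)e^{-\ii rx}\dd x$. By dominated convergence,
\[
I_R=\iint\chi(s)\,\omega(r/R)\,G_\psi(r\,t(s)\otimes\eta)\dd r\dd s\longrightarrow0\qquad(R\to\infty).
\]
On the other hand, Fourier inversion gives
\[
I_R=2\pi\Ip{\hat G}{\psi(\Xi)\int\chi(s)\,R\,k\big(R\ip{\Xi}{t(s)\otimes\eta}\big)\dd s}.
\]
By \eqref{eq:U}, for large $R$ the inner integral equals $1/\ip{\Xi_i}{\eta}$ throughout $U$. As $\psi$ is arbitrary, $\hat G=0$ on $U$.

Since $\hat G=\ii\ip{\Xi_i}{\eta}\ip{\hat g}{\eta}$, we get $\ip{\hat g}{\eta}=0$ on $U$. The first identity in \eqref{eq:minors} also holds for $g$, and it yields $\ip{\Xi_i}{\eta}\hat g=\Xi_i\ip{\hat g}{\eta}=0$ there. Letting $\rho$ tend to a point mass gives $\hat q=0$ on $U$. Hence $\hat q$ is supported in $\Sigma\cup\{0\}$, where
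\[
\Sigma=\{w\otimes\xi:w\in\Delta_n,\ \xi\ne0\}.
\]

\emph{Step 3: construction of $S$.} On the open set where $\sum_i\Xi_i\neq0$, which contains $\Sigma$, define the smooth functions
\[
\xi=\sum_i\Xi_i,\qquad w_i=\ip{\Xi_i}{\xi}/|\xi|^2,\qquad N_i=\Xi_i-w_i\xi.
\]
Then $(w,\xi)$ restricts to a homeomorphism from $\Sigma$ to $\Delta_n\times(V\setminus\{0\})$. So we may define
\begin{equation}\label{eq:defS}
\ip{S}{\theta}=\sum_a\Ip{\hat q_a}{-\ii\,\xi_a|\xi|^{-2}\,\theta(w,\xi)},
\end{equation}
and $S$ has the required support.

We have $|\xi|^2N_{i,a}=\sum_c\xi_c(\Xi_{i,a}\xi_c-\Xi_{i,c}\xi_a)$. Thus \eqref{eq:minors} gives $N_{i,a}\hat q=0$, and it also gives $|\xi|^2\hat q=\xi\sum_a\xi_a\hat q_a$. The Fourier transform of $Q_\phi$ is $\tilde\phi(\xi)\hat q$, which has compact support in $\Sigma$ when $\phi\in\mathcal S_0$. As $Q_\phi$ is continuous, $Q_\phi(v)=\ip{\hat q}{\tilde\phi(\xi)e^{\ii\ip{\Xi}{v}}}$ for every $v$.

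The difference $e^{\ii\ip{\Xi}{v}}-e^{\ii\ip{\xi}{w\cdot v}}$ is a smooth multiple of $\sum_i\ip{N_i}{v_i}$, so it annihilates $\hat q$. Replacing the exponential and using \eqref{eq:defS} gives \eqref{eq:S}.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:signed}}

We use Bernstein's inequality: if a bounded function $f$ has Fourier transform supported in the ball of radius $r$, then its derivatives of order $k$ are $O(r^k\|f\|_\infty)$.

\begin{proof}
Fix a monomial $\pi(w)=w_{i_1}\cdots w_{i_k}$ with $k\ge1$. Such monomials span all polynomials on $A$.

\emph{Step 1: a potential for each moment of $S$.} Choose $\psi\in C_c^\infty(V\setminus\{0\})$ with $\sum_{\ell\in\mathbb Z}\psi(2^{-\ell}\xi)=1$ for $\xi\ne0$, and put
\[
F^\ell(y)=\Ip{S}{\pi(w)\psi(2^{-\ell}\xi)e^{\ii\ip{\xi}{y}}}.
\]
Let $K_a\in C_c^\infty(V^n)$ agree with $-\ii\xi_a|\xi|^{-2}\pi(w)\psi(\xi)$ near $\Sigma\cup\{0\}$. By \eqref{eq:defS},
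\[
F^\ell(y)=2^{-\ell}\sum_a\Ip{\hat q_a}{K_a(2^{-\ell}\Xi)e^{\ii\ip{\Xi}{\one\otimes y}}}.
\]
Each pairing is a convolution of the bounded function $q_a$ with a kernel whose $L^1$ norm does not depend on $\ell$. So $F^\ell=O(2^{-\ell})$, and Bernstein's inequality gives $\nabla F^\ell=O(1)$ and $\Hess F^\ell=O(2^\ell)$. Define
\[
F(y)=\sum_{\ell\ge0}F^\ell(y)+\sum_{\ell<0}\big(F^\ell(y)-F^\ell(0)-\ip{\nabla F^\ell(0)}{y}\big).
\]
The terms with $\ell<0$ are $O(\min\{|y|,2^\ell|y|^2\})$. Hence $F$ is a continuous, possibly complex-valued, function with $F(y)=o(|y|^2)$ at infinity, and
\begin{equation}\label{eq:Fhat}
\ip{\hat F}{\theta}=\ip{S}{\pi(w)\theta(\xi)}\qquad\text{for }\theta\in C_c^\infty(V\setminus\{0\}).
\end{equation}

We claim that, for $\phi\in C_c^\infty(V)$, the function $Q_\phi$ is smooth and
\begin{equation}\label{eq:jet}
\partial_{i_1,\eta}\cdots\partial_{i_k,\eta}Q_\phi(0)=\ip{\partial_\eta^k\nabla F}{\phi}.
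\end{equation}
Write $\phi=\phi_{<-L}+\sum_{\ell\ge-L}\phi_\ell$, where $\tilde\phi_\ell=\tilde\phi\,\psi(2^{-\ell}\cdot)$. On $\Sigma$ we have $|\Xi|\le|\xi|$. So $Q_{\phi_\ell}$ has frequencies of size $O(2^\ell)$, and $Q_{\phi_{<-L}}$ has frequencies of size $O(2^{-L})$. The norms $\|\phi_\ell\|_1$ decay faster than any power of $2^{-\ell}$ as $\ell\to\infty$, and $\|\phi_{<-L}\|_1$ is bounded.

By Bernstein's inequality, $Q_\phi$ is smooth, and each derivative of positive order is the sum over $\ell\in\mathbb Z$ of the same derivative of $Q_{\phi_\ell}$. By \eqref{eq:S}, term $\ell$ of the left side of \eqref{eq:jet} is $\ip{\partial_\eta^k\nabla F^\ell}{\phi}$. Summing proves the claim.

\emph{Step 2: $F$ is a multiple of $M_\tau$ plus an affine function.}

Let $\tau=0$. If $\phi$ is compactly supported in $C_a$, unanimity makes $Q_\phi$ constant near $0$. By \eqref{eq:jet}, $F$ is a polynomial on $C_a$, and by the growth bound it is affine there. Lemma~\ref{lem:fan} applies.

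Let $\tau=1$, and write $p=\sigma_1(y)$. Fix an outcome $c$. At the profile $s\otimes\bar e_c+\one\otimes y$, with $s\in\R^n$, all agents agree on the odds of any $a,d\ne c$. Hence $e^{-y_a}q_a=e^{-y_d}q_d$ there. Integrating against a test function in $y$, differentiating in $s$, and using \eqref{eq:jet} gives
\[
(e^{-y_a}\partial_a-e^{-y_d}\partial_d)\,\partial_c^kF=0\qquad(a,d\ne c).
\]
Use as coordinates $r=\ln\frac{p_c}{1-p_c}$ and the vector $z\in\R^{m-2}$ of differences among the coordinates $y_a$ with $a\ne c$. Then $\partial_c=\partial/\partial r$, and the vector fields above span the $z$-directions. So $\partial_c^kF$ does not depend on $z$. For any $z,z'$, the difference $F(r,z)-F(r,z')$ is thus a polynomial in $r$, and it is affine by the growth bound. Therefore
\[
\partial_c^2F=\gamma_c(p_c)
\]
for a generalized function $\gamma_c$ on $(0,1)$.

Let $a\ne c$. From $\partial_ap_c=-p_ap_c$ and $\partial_ap_a=p_a(1-p_a)$ we compute
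\[
\frac{\partial_a^2\partial_c^2F}{p_a^2p_c^2}=\frac{(p_c^2\gamma_c')'}{p_c^2}-\frac1{p_a}\cdot\frac{\gamma_c'}{p_c}=:E_c(x_c)-x_aB_c(x_c),
\]
where $x_a=1/p_a$ and $x_c=1/p_c$. The left side is symmetric in $a$ and $c$, so
\begin{equation}\label{eq:sym}
E_c(x_c)-x_aB_c(x_c)=E_a(x_a)-x_cB_a(x_a).
\end{equation}
Because $m\ge3$, the map $y\mapsto(x_a,x_c)$ is a submersion onto a connected open subset of $\R^2$. Differentiating \eqref{eq:sym} once in each variable gives $B_c'(x_c)=B_a'(x_a)$. So all these derivatives equal one constant $\lambda$.

Write $B_c=\lambda x_c+\alpha_c$. Then $\gamma_c'=\lambda+\alpha_cp_c$ and $E_c=2\lambda x_c+3\alpha_c$. Comparing the coefficients of $x_a$ in \eqref{eq:sym} gives $\alpha_c=-2\lambda$. Thus $\gamma_c=\lambda p_c(1-p_c)$ up to a constant. Since $\partial_c^2M_1=p_c(1-p_c)$, we have $\partial_c^3(F-\lambda M_1)=0$ for every $c$. So $F-\lambda M_1$ is a polynomial, and it is affine by the growth bound.

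\emph{Step 3: construction of $\mu$.} By Step 2 and \eqref{eq:Fhat}, every polynomial $\pi$ has a constant $\lambda_\pi$ such that $\ip{S}{\pi(w)\theta(\xi)}=\lambda_\pi\ip{\hat M_\tau}{\theta}$ for all $\theta\in C_c^\infty(V\setminus\{0\})$. Since $M_\tau$ is not a polynomial, some such $\theta_0$ has $\ip{\hat M_\tau}{\theta_0}=1$. Define $\ip{\mu}{f}=\ip{S}{f(w)\theta_0(\xi)}$. Then $\mu$ is supported in $\Delta_n$, and $\ip{\mu}{\pi}=\lambda_\pi$.

Polynomials are dense in $C^\infty(A)$, so $S$ is the tensor product of $\mu$ and $\hat M_\tau$. Now \eqref{eq:S} is exactly \eqref{eq:mu} for $\phi\in\mathcal S_0$. Since $q(\one\otimes y)=\sigma_\tau(y)$ a.e., taking $v=0$ gives $\ip{\mu}{1}=1$.

For fixed $v$, the difference of the two sides of \eqref{eq:mu} is a tempered generalized function of $\phi$ that vanishes on $\mathcal S_0$. It is therefore integration against a vector of polynomials $P$. Take $\phi\in C_c^\infty(V)$ and $x\in C_a$, and replace $\phi$ by $\phi(\cdot-Rx)$. As $R\to\infty$, the left side tends to $e_a\int\phi$ by Lemma~\ref{lem:reg}(c). So does the right side, because its test function tends to this constant in $C^\infty(A)$. Hence the polynomial $x\mapsto\int P(x+y)\phi(y)\dd y$ tends to zero along every ray of an open cone, and so it vanishes. Thus $P=0$.
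\end{proof}

\subsection*{Proof of Theorem~\ref{thm:stakes}}

\begin{proof}
Fix $g$ and $\lambda_i(t)$ as in Lemma~\ref{lem:influence}. Let $R_k\to\infty$, and put $q^k=q(R_k\,\cdot)$ and $g^k=g(R_k\,\cdot)$. Pass to a subsequence along which $q^k$ converges on a countable dense set. Let $f$ be a cluster point of this subsequence in the topology of pointwise convergence. Then $f$ is truthful.

By Lemma~\ref{lem:reg}(c), $f(\one\otimes y)=e_a$ for $y\in C_a$. Given $v\in C_a^n$, choose $y\in C_a$ so small that $v_i-y\in C_a$ for all $i$. Weak monotonicity, applied to one agent at a time, gives $f(v)=e_a$. So $f$ is unanimous, and Theorem~\ref{thm:main} gives $f=q_0^\mu$ a.e.\ for a probability measure $\mu$. By parts (a) and (d) of Lemma~\ref{lem:reg}, both $q^k$ and $g^k=\int q^k(\cdot-z/R_k)\rho(z)\dd z$ converge to $q_0^\mu$ a.e.

We show that $\mu$ does not depend on the sequence. Fix $t\in\R^n_{>0}$ and $\eta\ne0$. Integrate the identity of Lemma~\ref{lem:influence} over base points on a segment in direction $e_i\otimes\eta$, and rescale. For almost every $v$ and all $k$, this gives
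\[
\int_\R\ip{g^k(v+e_i\otimes\eta+r\,t\otimes\eta)-g^k(v+r\,t\otimes\eta)}{\eta}\dd r=\lambda_i(t)\osc(\eta).
\]
The integrand is nonnegative. The function $r\mapsto\ip{\sigma_0(x+r\eta)}{\eta}$ increases by $\osc(\eta)$ in total. So with $q_0^\mu$ in place of $g^k$, the integral equals $\osc(\eta)\int w_i/\ip{w}{t}\dd\mu$. Fatou's lemma yields
\[
\int\frac{w_i}{\ip{w}{t}}\dd\mu(w)\le\lambda_i(t).
\]
Multiplying by $t_i$ and summing over $i$ gives one on both sides, so each inequality is an equality. The derivatives in $t$ at $t=\one$ now determine all moments of $\mu$, and hence $\mu$.

Thus every sequence $R_k\to\infty$ has a subsequence with $q^k\to q_0^\mu$ a.e., for the same $\mu$. By Lemma~\ref{lem:reg}(d), $q(Rv)\to q_0^\mu(v)$ at every continuity point of $q_0^\mu$. The profiles in the statement are continuity points, and they have full measure by Fubini's theorem. Uniqueness is Lemma~\ref{lem:unique}.
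\end{proof}

\section{Omitted Proofs from Section~\ref{sec:design}}\label{app:design}

\subsection*{Proof of Theorem~\ref{thm:bids}}

\begin{proof}
Describe types by $(x_i,b_i)$, where $x_i=b_iv_i$. Up to a term that does not depend on the output, the value \eqref{eq:kl} is $\ip{x_i}{q}+b_iH(q)$, which is linear in the type. The stated rule is $\sigma_1(\kappa\cdot x/\ip{\kappa}{b})$. It is the unique maximizer of the $\kappa$-weighted sum of values, so weighted VCG payments make it truthful.

Conversely, suppose that $q$ is truthful. For each fixed $b$, Theorem~\ref{thm:main} applies. After the substitution $\kappa_j\propto w_j/b_j$, it gives a probability measure $\nu_b$ on $\Delta_n$ with
\[
q(b,x)=\int\sigma_1\Big(\frac{\kappa\cdot x}{\ip{\kappa}{b}}\Big)\dd\nu_b(\kappa).
\]
In particular, $q(b,Rx)\to q_0^{\nu_b}(x)$ as $R\to\infty$.

Let $b$ and $b'$ differ only in coordinate $i$. Apply weak monotonicity to the types $(Rx_i,b_i)$ and $(R(x_i+\delta\eta),b_i')$, with the other agents at $(Rx_{-i},b_{-i})$. Entropy is bounded, so dividing by $R\delta$ and letting $R\to\infty$ gives
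\[
\ip{q_0^{\nu_{b'}}(x+\delta e_i\otimes\eta)-q_0^{\nu_b}(x)}{\eta}\ge0.
\]
Let $\delta\downarrow0$. Since $\eta$ is arbitrary, the two rules agree wherever the first is continuous, hence a.e. By Lemma~\ref{lem:unique}, $\nu_b=\nu$ does not depend on $b$.

So $q$ is smooth in $(b,x)$. By Rochet's theorem, $(q-u,H(q))$ is a gradient in $(x_i,b_i)$, whence $\partial q/\partial b_i=\nabla_{x_i}H(q)$. Let $\sigma_1'$ be the Jacobian of $\sigma_1$. It is symmetric and annihilates constant vectors. At $b=\one$ the identity reads
\[
\int\kappa_i\,\sigma_1'(\kappa\cdot x)\,(\kappa\cdot x-\ln q)\dd\nu(\kappa)=0.
\]
Take $x=\epsilon\,e_i\otimes\eta$ with $\eta\ne0$. Then $\kappa\cdot x=\epsilon\kappa_i\eta$, and $\ln q=\epsilon\,\E_\nu[\kappa_i]\eta+O(\epsilon^2)$ up to a constant vector. Since $\sigma_1'(0)\eta=\eta/m$, the term of order $\epsilon$ shows that $\kappa_i$ has variance zero. This holds for every $i$, so $\nu$ is a point mass.
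\end{proof}

\subsection*{Proof of Theorem~\ref{thm:token}}

\begin{proof}
Call a set of $|T|$ texts a \emph{block} if they share their first $L-1$ tokens. Fix agents $i\ne j$, and put $D_{acd}=\partial_{i,a}\partial_{j,c}q_d$. By Lemma~\ref{lem:reg}(b), this generalized function is symmetric in $a,c,d$. We show that it vanishes.

Let $B$ be a block with $a\in B$ and $d\notin B$. For each agent $k$, define
\[
\theta_k=\frac{p_k(a)}{p_k(B)},\qquad\partial_{k,B}=\sum_{a'\in B}\partial_{k,a'},\qquad X_k=\partial_{k,a}-\theta_k\partial_{k,B}.
\]
The flow of $X_k$ changes only agent $k$'s last-token distribution within $B$. A token-by-token rule does not consult that distribution while generating $d$, so $X_kq_d=0$.

Let $Z=\partial_{i,B}\partial_{j,c}q_d$. Applying $\partial_{j,c}$ to $X_iq_d=0$ gives $D_{acd}=\theta_iZ$. Applying $\partial_{i,c}$ to $X_jq_d=0$ and using symmetry gives $D_{acd}=\theta_jZ$. Hence $(\theta_i-\theta_j)Z=0$. The field $X_i$ commutes with $\partial_{i,B}$ and $\partial_{j,c}$, so $X_iZ=0$. Therefore
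\[
0=X_i\big[(\theta_i-\theta_j)Z\big]=\theta_i(1-\theta_i)Z.
\]
Since $0<\theta_i<1$, we get $Z=0$. By symmetry, $D_{acd}=0$ unless $a,c,d$ lie in one block.

Now let $a,c,d\in B$, and choose a text $o\notin B$. For every agent $k$, we have $\partial_{k,o}D_{acd}=\partial_{k,d}D_{aco}=0$. So $D_{acd}$ is invariant under translation by $R\one\otimes\bar e_o$. By Lemma~\ref{lem:reg}(c), the corresponding translates of $q_d$ tend to zero locally uniformly as $R\to\infty$. Hence $D_{acd}=0$ in this case too.

All mixed derivatives across agents vanish. So $q(v)=\sum_if^i(v_i)$ a.e., for bounded measurable maps $f^i:V\to\R^m$. By Lemma~\ref{lem:reg}(c), each $q_d$ has essential infimum zero. We can therefore shift constants among the $f^i$ so that each $f^i_d$ has essential infimum zero. The functions $\sum_df^i_d(v_i)$ depend on separate variables and add up to one, so each is a.e.\ a constant $\lambda_i\ge0$. Take $q^i=f^i/\lambda_i$, modified on a null set, if $\lambda_i>0$, and take any $q^i$ otherwise.
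\end{proof}

\end{document}
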